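# A short proof that generic almost circular spheres have stable umbilical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt and Zaitsev proved that the CR umbilical locus of a generic almost circular perturbation of $S^3\subset\mathbb C^2$ contains either points of dimension at least two or a curve of stable umbilical points. We give a short proof with a stronger conclusion: the locus is a nonempty smooth link, and all of its points are stable. We also give a short proof of their transformation law for invariant determinants, and we extend the existence theorem to the borderline Fourier frequency.

## 1. Introduction

### Definitions

Let $M=\{\rho=0\}\subset\mathbb C^2$ be a smooth real hypersurface, with $d\rho\neq0$ on $M$. By Chern and Moser [CM], at each strictly pseudoconvex point there are centred holomorphic coordinates in which $M$ is given by
$$
\operatorname{Im}w=|z|^2+cz^2\bar z^4+\bar cz^4\bar z^2+O(7).\tag{1}
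$$
Here $O(7)$ is a function of $(z,\bar z,\operatorname{Re}w)$ vanishing to order at least $7$. The point is *umbilical* if $c=0$.

For a complex vector field $V$ and a column of functions $u=(u_0,\dots,u_{N-1})$, let $W_V(u)=\det(V^ju_i)_{0\le i,j<N}$ be the Wronskian. Put
$$
L=\rho_z\partial_w-\rho_w\partial_z,\qquad h=\rho_w^2\rho_{zz}-2\rho_z\rho_w\rho_{zw}+\rho_z^2\rho_{ww}.
$$
For $n\ge3$, the determinants of Ebenfelt and Zaitsev [EZ] are
$$
\begin{aligned}
\det D_n&=W_{\bar L}(\rho_w^n,\rho_z\rho_w^{n-1},\dots,\rho_z^n),\\
\det A_n&=W_{\bar L}(\rho_w^n,\rho_z\rho_w^{n-1},\dots,\rho_z^n,\ \rho_w^{n-3}h,\dots,\rho_z^{n-3}h).
\end{aligned}
$$
The function $Q=\det A_3$ vanishes on $M$ exactly at the umbilical points (Corollary 1 below). Following [EZ], an umbilical point is *stable* if the umbilical locus is a smooth curve near it and $Q$ has nonzero winding number along the boundary of a small transversal disc. Its *index* is $-\frac12$ times that winding number.

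Write a polynomial in $(z,w,\bar z,\bar w)$ as $f=\sum f_{p,q}$, where $f_{p,q}$ has degree $p$ in $(z,w)$ and degree $q$ in $(\bar z,\bar w)$. It is *almost circular* if $f_{p,q}=0$ whenever $|p-q|\ge4$. Let $\mathcal{AC}_m$ be the real vector space of real-valued almost circular polynomials of degree at most $m$.

For real-valued $f$ and small real $\varepsilon$, set
$$
\rho^\varepsilon=|z|^2+|w|^2-1+\varepsilon f .
$$
The perturbed sphere $M_\varepsilon$ is the zero set of $\rho^\varepsilon$ in the ball of radius $2$.

### Known results

Chern and Moser asked whether a compact strictly pseudoconvex hypersurface in $\mathbb C^2$ must have umbilical points. Real ellipsoids have them [HJ], and their umbilical loci are described in [FMT, S]. Boundaries of complete circular domains also have them [ES]. There are embedded three-tori without any [ESZ]. For general polynomial perturbations of the sphere, the best result I know is the following.

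**Theorem (Ebenfelt–Zaitsev [EZ, Theorem 6.11]).** *For $m\ge4$ there is a real-algebraic subvariety $\Xi_m\subset\mathcal{AC}_m$ of strictly smaller dimension with the following property. If $f\in\mathcal{AC}_m\setminus\Xi_m$ and $\varepsilon>0$ is sufficiently small, then the umbilical locus of $M_\varepsilon$ contains either points of dimension at least $2$ or a curve of stable umbilical points.*

The only proof I know is the one in [EZ], which is surveyed in [E]. After establishing the invariance of $Q$ and computing its first variation, it has two further parts.

1. It shows that, generically, some Hopf circle avoids the zeros of the first variation, so that a positive winding number is defined on that circle. This uses rational functions on the tautological bundle over $\mathbb P^1$ and the singular Levi-flat hypersurface of polynomials with a root on the unit circle [EZ, §§6.1–6.2].
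2. It spans the circle by a surface in general position with respect to the possibly singular umbilical locus, and applies Stokes' theorem [EZ, §4]. The two-dimensional alternative comes from this step.

### What is new

**Theorem A.** *For $m\ge4$ there is a nonzero real polynomial $\Phi$ on $\mathcal{AC}_m$ with the following property. If $\Phi(f)\ne0$ and $\varepsilon\neq0$ is sufficiently small, then the umbilical locus of $M_\varepsilon$ is a nonempty finite union of disjoint smooth closed curves. Every umbilical point is stable, of index $\pm\frac12$.*

Taking $\Xi_m=\{\Phi=0\}$ gives the Ebenfelt–Zaitsev theorem, with the two-dimensional alternative eliminated.

The proof needs neither part 1 nor part 2, because it treats existence and genericity separately. The first variation has a zero for *every* almost circular $f$. We prove this by contradiction, so no special circle has to be found. For generic $f$ all its zeros are regular, by Sard's theorem and one quartic example. Regular zeros persist under perturbation and are automatically stable.

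To make the proof self-contained, we also reprove the other main result of [EZ].

**Theorem B ([EZ, Theorem 2.1]).** *Replace $\rho$ by $a\rho$, with $a$ smooth, real and nonvanishing, and make a holomorphic or formal change of coordinates with Jacobian determinant $\delta$. Denote the new matrices by $A_n^*$ and $D_n^*$. Then, on $M$,*
$$
\delta^{n^2-1}\bar\delta^{(n-1)(2n-1)}\det A_n^*=a^{(2n-1)^2}\det A_n,\qquad
|\delta|^{n(n+1)}\det D_n^*=a^{3n(n+1)/2}\det D_n .
$$

We change one coordinate at a time. A triangular matrix then replaces the symmetric powers and matrix identities of [EZ].

Finally, the method reaches the borderline case $|p-q|=4$, which is discussed but left undecided in [E, §4].

**Theorem C.** *Theorem A remains true if $\mathcal{AC}_m$ is replaced by the space of real-valued polynomials of degree at most $m$ with $f_{p,q}=0$ whenever $|p-q|\ge5$.*

### Credit and tools

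Three ingredients are due to [EZ] and are reproved here: the determinants, the first-variation formula, and the observation that almost circularity forces positive frequencies along Hopf circles. The same paper notes that transversality makes the umbilical locus of a generic hypersurface smooth or empty. The functions $\sigma,\tau$ in §2 come from the classical second-order ODE of the Segre varieties; see [Me, FMT].

Besides the normal form (1), which defines umbilical points, Theorem A uses two textbook results.

* **Parametric Sard theorem** [GP, Chapter 2, §3]. If $E:Y\times S\to\mathbb R^2$ is a smooth submersion, then $0$ is a regular value of $E(y,\cdot)$ for almost every $y\in Y$.
* **Tarski–Seidenberg theorem** [BCR, Theorem 2.2.1]. A coordinate projection of a semialgebraic set is semialgebraic.

## 2. The determinants

If $\lambda,\mu$ are functions and $C$ is an $N\times N$ matrix of functions with $VC=0$, then
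$$
W_{\lambda V}(\mu\,Cu)=\lambda^{N(N-1)/2}\,\mu^N\,(\det C)\,W_V(u).\tag{2}
$$
Indeed, $C$ commutes with $\lambda V$, and $(\lambda V)^j(\mu u)$ equals $\lambda^j\mu V^ju$ plus a combination of the earlier columns $V^iu$, $i<j$.

**Proof of Theorem B.** Both sides of each identity depend only on finite jets at the point considered, so a formal coordinate change may be truncated to a holomorphic one.

Every local coordinate change is a composition of swaps $(z,w)\mapsto(w,z)$ and changes that fix the first coordinate. To see this, let $(e,g)$ be the new coordinates. After a swap we may assume $g_w\ne0$, and then we use
$$
(z,w)\to(z,g)\to(g,z)\to(g,e)\to(e,g).
$$
The asserted identities are compatible with composition, so it suffices to check three operations.

*The swap.* Here $\delta=-1$ and $h$ is unchanged. The two blocks of rows are each reversed, with signs $(-1)^{n(n+1)/2}$ and $(-1)^{(n-2)(n-3)/2}$. The product of these signs is $(-1)^{n^2-1}$. Also $\bar L$ changes sign. By (2), this multiplies $\det A_n$ by $(-1)^{(n-1)(2n-1)}$ and $\det D_n$ by $(-1)^{n(n+1)/2}$. Both identities follow.

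For the other two operations we may assume $\rho_w\neq0$ at the point, by continuity in the jet of $\rho$. Then $X=-L/\rho_w$ is the unique $(1,0)$ field tangent to $M$ with $Xz=1$. On $M$ put
$$
\sigma=-Xw=\rho_z/\rho_w,\qquad \tau=X\sigma=h/\rho_w^3 .
$$
By (2),
$$
\begin{aligned}
\det A_n&=\rho_w^{n(2n-1)}(-\rho_{\bar w})^{(n-1)(2n-1)}\;W_{\bar X}(1,\sigma,\dots,\sigma^n,\tau,\dots,\sigma^{n-3}\tau),\\
\det D_n&=\rho_w^{n(n+1)}(-\rho_{\bar w})^{n(n+1)/2}\;W_{\bar X}(1,\sigma,\dots,\sigma^n).
\end{aligned}\tag{3}
$$

*Replacing $\rho$ by $a\rho$.* On $M$, this leaves $X,\sigma,\tau$ unchanged and multiplies $\rho_w$ and $\rho_{\bar w}$ by $a$. Both identities follow from (3).

*The change $(z,w)\mapsto(z,g(z,w))$.* Here $\delta=g_w$, the field $X$ is unchanged, and $\rho_w$ becomes $\rho_w/\delta$. Moreover,
$$
\sigma^*=-Xg=\delta\sigma-g_z,\qquad \tau^*=X\sigma^*=\delta\tau-g_{zz}+2g_{zw}\sigma-g_{ww}\sigma^2 .
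$$
So the column $(1,\sigma,\dots,\sigma^n,\tau,\dots,\sigma^{n-3}\tau)$ is multiplied by a triangular matrix with holomorphic entries and diagonal $(1,\delta,\dots,\delta^n,\delta,\dots,\delta^{n-2})$. By (2), the two Wronskians in (3) are multiplied by $\delta^{n^2-n+1}$ and $\delta^{n(n+1)/2}$ respectively. Including the prefactors, $\det A_n$ is multiplied by $\delta^{1-n^2}\bar\delta^{-(n-1)(2n-1)}$ and $\det D_n$ by $|\delta|^{-n(n+1)}$. ∎

**Corollary 1.** *A strictly pseudoconvex point of $M$ is umbilical if and only if $Q$ vanishes there.*

**Proof.** By Theorem B we may use the coordinates (1). Since $Q(0)$ depends only on the $6$-jet of $\rho$, we may take
$$
\rho=-\operatorname{Im}w+|z|^2+cz^2\bar z^4+\bar cz^4\bar z^2 .
$$
Then $\rho_w=i/2$. The five functions in the Wronskian $Q$ are polynomials in $z,\bar z$, on which $\bar L$ acts as $\frac i2\partial_{\bar z}$. Modulo $z$, they are nonzero constant multiples of $1,\bar z,\bar z^2,\bar z^3,c\bar z^4$. Hence the Wronskian matrix at $0$ is diagonal, and $Q(0)$ is a nonzero constant times $c$. ∎

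## 3. Proof of Theorem A

Put
$$
L_0=\bar z\partial_w-\bar w\partial_z,\qquad \bar L_0=z\partial_{\bar w}-w\partial_{\bar z},\qquad \Lambda=\bar L_0^4L_0^2 .
$$
These operators shift bidegree by $(-1,1)$, $(1,-1)$ and $(2,-2)$ respectively. The fields $L_0,\bar L_0$ are tangent to $S^3$. They are $SU(2)$-invariant, because $(L_0u)\,dz\wedge dw=\partial\rho^0\wedge\partial u$.

### Step 1. The first variation of $Q$ is $12\Lambda f$

The holomorphic second derivatives of $\rho^\varepsilon$ are $\varepsilon$ times those of $f$, so $h=\varepsilon L_0^2f+O(\varepsilon^2)$. Therefore $Q(\rho^\varepsilon)=\varepsilon G_\varepsilon$, where $G_\varepsilon$ is a polynomial in $\varepsilon,z,w,\bar z,\bar w$ and
$$
G_0=W_{\bar L_0}(\bar w^3,\bar z\bar w^2,\bar z^2\bar w,\bar z^3,L_0^2f)
=W_{\bar L_0}(\bar w^3,\bar z\bar w^2,\bar z^2\bar w,\bar z^3)\,\Lambda f .
$$
The second equality holds because $\bar L_0^4$ kills cubics.

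On $S^3\cap\{w\neq0\}$, put $\sigma=\bar z/\bar w$ and $V=-\bar w^2\bar L_0$, so that $V\sigma=1$. By (2), the remaining Wronskian equals $\bar w^{-12}\bar w^{12}\,W_V(1,\sigma,\sigma^2,\sigma^3)=12$. By continuity, $G_0=12\Lambda f$ on all of $S^3$.

### Step 2. For every almost circular $f$, the function $\Lambda f$ has a zero on $S^3$

Fix any $x\in S^3$. For $|\zeta|=1$ we have
$$
\Lambda f(\zeta x)=P_x(\zeta),\qquad\text{where}\quad P_x(\zeta)=\sum_{p,q}\Lambda f_{p,q}(x)\,\zeta^{p-q+4}.\tag{4}
$$
Since $f$ is almost circular, $P_x$ is a polynomial with $P_x(0)=0$.

Suppose that $\Lambda f$ has no zero on $S^3$. The loop $\zeta\mapsto\zeta x$ is contractible in $S^3$, so $\Lambda f$ has winding number zero along it. By the argument principle, $P_x$ has no root in the closed unit disc. This contradicts $P_x(0)=0$.

### Step 3. For generic $f$, zero is a regular value of $\Lambda f|_{S^3}$

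For $b\in\mathbb C$, the polynomial $f_b=b\,\bar z^2w^2+\bar b\,z^2\bar w^2$ lies in $\mathcal{AC}_m$, and
$$
\Lambda f_b=\bar L_0^4\,(2b\bar z^4+2\bar b\bar w^4)=48\,(bw^4+\bar bz^4).
$$
So the real-linear map $\mathcal{AC}_m\to\mathbb C$, $f\mapsto\Lambda f(x)$, is onto for $x=(0,1)$. It is then onto for every $x\in S^3$, since $SU(2)$ preserves $\mathcal{AC}_m$, commutes with $\Lambda$, and acts transitively on $S^3$. Thus $(f,x)\mapsto\Lambda f(x)$ is a submersion. By the parametric Sard theorem, the set
$$
B=\{f\in\mathcal{AC}_m:\ 0\text{ is a critical value of }\Lambda f|_{S^3}\}
$$
has measure zero.

The set $B$ is the projection of the real-algebraic set of pairs $(f,x)$ with
$$
\rho^0(x)=0,\qquad \Lambda f(x)=0,\qquad \big(d\rho^0\wedge d\Lambda f\wedge d\overline{\Lambda f}\big)(x)=0 .
$$
By Tarski–Seidenberg, membership in $B$ is determined by the signs of finitely many nonzero polynomials on $\mathcal{AC}_m$. Let $\Phi$ be their product. If some $f\in B$ had $\Phi(f)\neq0$, these signs would be constant near $f$, and $B$ would contain an open set. Hence $B\subset\{\Phi=0\}$.

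### Step 4. Regular zeros persist and are stable

Fix $f$ with $\Phi(f)\neq0$. For small $\varepsilon$, the hypersurface $M_\varepsilon$ is a strictly pseudoconvex radial graph $\{r_\varepsilon(x)x:x\in S^3\}$, where $r_\varepsilon(x)$ is smooth in $(\varepsilon,x)$ and $r_0=1$. Put
$$
F_\varepsilon(x)=G_\varepsilon(r_\varepsilon(x)x),\qquad x\in S^3 .
$$
By Steps 1–3, $F_0=12\Lambda f$ has a zero, and all its zeros are regular. Both properties hold for $F_\varepsilon$ when $\varepsilon$ is small: the first by the implicit function theorem, and the second by compactness of $S^3$.

For small $\varepsilon\ne0$, the radial parametrization identifies $Q|_{M_\varepsilon}$ with $\varepsilon F_\varepsilon$. By Corollary 1, the umbilical locus is therefore a nonempty compact one-dimensional submanifold of $M_\varepsilon$, that is, a finite union of disjoint smooth closed curves. On a small disc transversal to it, $Q$ is a diffeomorphism onto a neighbourhood of $0\in\mathbb C$. Its winding number along the boundary of the disc is thus $\pm1$. So every umbilical point is stable, of index $\pm\frac12$. ∎

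This completes the proof of Theorem A, and with it the Ebenfelt–Zaitsev theorem.

## 4. The borderline frequency: proof of Theorem C

Steps 1, 3 and 4 apply unchanged to the larger space. It remains to show that $\Lambda f$ has a zero on $S^3$ when $f$ is real-valued and $f_{p,q}=0$ for $|p-q|\ge5$.

Put $v=\sum_{p-q=4}f_{p,q}$. Since $f$ is real, $\bar v=\sum_{p-q=-4}f_{p,q}$. In (4), $P_x$ is now a polynomial of degree at most $8$, with constant term $\Lambda\bar v(x)$ and with $\zeta^8$-coefficient $\Lambda v(x)$.

Suppose that $\Lambda f$ has no zero on $S^3$. As in Step 2, no $P_x$ has a root in the closed unit disc. Hence
$$
|\Lambda v(x)|<|\Lambda\bar v(x)|\qquad\text{for all }x\in S^3.\tag{5}
$$
Indeed, if $\Lambda v(x)=0$, this says that $P_x(0)\ne0$. Otherwise it says that the product of the eight roots of $P_x$ has modulus greater than $1$. We contradict (5) by showing that $\|\Lambda v\|\ge\|\Lambda\bar v\|$ in $L^2(S^3)$.

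We use standard facts about spherical harmonics [F]; see [CE] for their use with the linearized Cartan tensor. Let $H_{p,q}$ be the space of harmonic polynomials of bidegree $(p,q)$. These spaces are mutually orthogonal in $L^2(S^3)$. Every polynomial of bidegree $(p,q)$ agrees on $S^3$ with an element of $\bigoplus_{j\ge0}H_{p-j,q-j}$.

The fields $L_0,\bar L_0$ commute with $\Delta=\partial_z\partial_{\bar z}+\partial_w\partial_{\bar w}$, so they preserve harmonicity. As invariant fields on $S^3\cong SU(2)$ they are divergence free, so the adjoint of $L_0$ is $-\bar L_0$. With $R=z\partial_z+w\partial_w$, direct expansion gives
$$
-\bar L_0L_0=R(\bar R+1)-(|z|^2+|w|^2)\Delta .
$$
Hence, for $u\in H_{p,q}$,
$$
\|L_0u\|^2=p(q+1)\|u\|^2,\qquad \|\bar L_0u\|^2=q(p+1)\|u\|^2 .
$$
Put $\alpha=p(p-1)(q+1)(q+2)$ and $\beta=q(q-1)(p+1)(p+2)$, and apply these identities to the six factors of $\Lambda$ in turn. The two factors $L_0$ contribute $\alpha$, the first two factors $\bar L_0$ contribute $\alpha$ again, and the last two contribute $\beta$. For $\bar u\in H_{q,p}$ the roles of $\alpha$ and $\beta$ are exchanged. Thus
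$$
\|\Lambda u\|^2=\alpha^2\beta\,\|u\|^2,\qquad \|\Lambda\bar u\|^2=\beta^2\alpha\,\|u\|^2 .
$$
If $p\ge q$ then $\alpha\ge\beta\ge0$, because $k(k-1)/\big((k+1)(k+2)\big)$ is nonnegative and nondecreasing on the integers $k\ge0$. So $\|\Lambda u\|\ge\|\Lambda\bar u\|$ in that case.

On $S^3$, write $v=\sum_q u_q$ with $u_q\in H_{q+4,q}$. The functions $\Lambda u_q$ are mutually orthogonal, and so are the functions $\Lambda\bar u_q$. Summing over $q$ gives $\|\Lambda v\|^2\ge\|\Lambda\bar v\|^2$, which contradicts (5). ∎
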